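\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\ee}{\mathrm{e}}

\title{A Tight Erd\H{o}s--Stone Bound for Graphs of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b_n(r,\delta)$ be the largest $b$ such that every $n$-vertex graph of edge density $1-1/r+\delta$ contains a complete $(r+1)$-partite graph with parts of size $b$, and put $\epsilon=1/r-\delta$. Shapira and Yuster recently found the order of $b_n(r,\delta)$ when $n$ is sufficiently large in terms of $r$ and $\delta$. We remove this restriction, proving that for all $r\ge2$ and all admissible $n$ and $\delta$,
$$
b_n(r,\delta)=\Theta\left(\frac{1}{\epsilon r}\left(1+\frac{\log(\epsilon n)}{\log(1/\delta)}\right)\right).
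$$
We also study the leading constant. For large $r$, small $\epsilon r$ and large $n$, the ratio of $b_n(r,\delta)$ to $\log(\epsilon n)/(\epsilon r\log r)$ was known to lie between $1/6000$ and $10$. We show that it lies between $2-o(1)$ and $4+o(1)$, and that it equals $4+o(1)$ in a range where $r$ grows with $n$. The lower bounds come from an exchange argument and from two potentials of Motzkin--Straus type. The regularity lemma is not used.
\end{abstract}

\section{Introduction}

By Tur\'an's Theorem \cite{T}, an $n$-vertex graph with more than $(1-1/r)n^2/2$ edges has a clique on $r+1$ vertices. Erd\H{o}s and Stone \cite{ErStone} showed that a slightly higher density forces a large blow-up $K_{r+1}(b)$ of this clique, that is, a complete $(r+1)$-partite graph with parts of size $b$. For $r\ge2$ and $\delta>0$, let $b_n(r,\delta)$ be the largest $b$ such that $K_{r+1}(b)$ appears in all $n$-vertex graphs with at least $(1-1/r+\delta)n^2/2$ edges. We always write
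$$
\epsilon=1/r-\delta .
$$
Such graphs exist only if $\epsilon\ge1/n$, so the admissible range is $1/n\le\epsilon<1/r$.

Bollob\'as and Erd\H{o}s \cite{BE} proved that $b_n(r,\delta)$ has order $\log n$ for fixed $r$ and $\delta$. The dependence on these two parameters was improved by Bollob\'as, Erd\H{o}s and Simonovits \cite{BES}, and then by Chv\'atal and Szemer\'edi \cite{CS}, who used the regularity lemma to obtain
\begin{equation}\label{CS}
b_n(r,\delta)\ge\frac{\log n}{500\log(1/\delta)}\qquad\mbox{for } n>n_0(r,\delta).
\end{equation}
Versions with unequal parts appear in \cite{BK,I}, and Ishigami \cite{I} also improved the constant when $r$ is fixed and $\delta\to0$. Recently, Shapira and Yuster \cite{SY} treated densities close to $1$. For $\epsilon\le1/r-1/r^3$ they proved that
\begin{equation}\label{SY}
\frac{\log n}{6000\,\epsilon r\log r}\le b_n(r,\delta)\le\frac{10\log n}{\epsilon r\log r}\qquad\mbox{for } n>n_0(r,\delta),
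\end{equation}
with $12$ in place of $6000$ if $\epsilon\le1/(4r^2)$. They deduced that $b_n(r,\delta)$ has order $\log n/(\epsilon r\log(1/\delta))$ for every $r$ and $\delta$, again provided that $n>n_0(r,\delta)$.

These results do not cover a density or a number of parts that varies freely with $n$, and they leave a wide gap in the constant. Our first theorem determines the order of magnitude with no assumption on $n$.

\begin{theo}\label{theoall}
For every $n>r\ge2$ and $1/n\le\epsilon<1/r$ we have, with absolute implied constants,
$$
b_n(r,\delta)=\Theta\left(\frac{1}{\epsilon r}\left(1+\frac{\log(\epsilon n)}{\log(1/\delta)}\right)\right).
$$
\end{theo}

Letting $n\to\infty$ recovers the order found in \cite{SY}. We next turn to the constant. The following bound applies in particular when $r$ and $\epsilon$ are fixed and $n$ is large, which is the setting of (\ref{SY}).

\begin{theo}\label{theotwo}
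For every $\eta>0$ there is $C$ such that if $r\ge C$, $\epsilon r\le1/C$ and $\epsilon n\ge r^C$, then
$$
b_n(r,\delta)\ge(2-\eta)\frac{\log(\epsilon n)}{\epsilon r\log r}\;.
$$
\end{theo}

A different argument gains another factor of $2$ when $r$ is large relative to $\epsilon n$.

\begin{theo}\label{theofour}
For every $\eta>0$ there is $C$ such that for all integers $a\ge1$ and $r\ge2$, if $\epsilon r\le C^{-a}$ and $\epsilon n\ge C^{a^2}r^{a-1}$, then
$$
b_n(r,\delta)\ge\frac{(4-\eta)a}{\epsilon(r+1)}\;.
$$
\end{theo}

The matching upper bound comes from the construction of \cite{SY}, with optimized parameters.

\begin{prop}\label{propupper}
Let $r\ge2$, $1/n<\epsilon<1/r$ and $\Lambda=1+\log(\epsilon n)/\log(r+1)$. For every integer $\ell>\Lambda$,
$$
b_n(r,\delta)\le\frac{1+\epsilon}{(1-\epsilon)(1-1/(\epsilon n))}\cdot\frac{\ell^2}{\ell-\Lambda}\cdot\frac{1}{\epsilon(r+1)}\;.
$$
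\end{prop}

Taking $\ell=2a$ and $r\to\infty$ shows that the constant $4$ in Theorem \ref{theofour} is best possible for every $a$. Taking $\ell=\lceil2\Lambda\rceil$ gives $\ell^2/(\ell-\Lambda)\le4\Lambda+1$, and hence the following.

\begin{coro}\label{coro}
Suppose that $r\to\infty$, $\epsilon r\to0$ and $\log(\epsilon n)/\log r\to\infty$. Then
$$
(2-o(1))\frac{\log(\epsilon n)}{\epsilon r\log r}\le b_n(r,\delta)\le(4+o(1))\frac{\log(\epsilon n)}{\epsilon r\log r}\;.
$$
If in addition $\log(\epsilon n)=o(\log^2r)$ and $\epsilon\le r^{-1-\gamma}$ for some fixed $\gamma>0$, then
$$
b_n(r,\delta)=(4+o(1))\frac{\log(\epsilon n)}{\epsilon r\log r}\;.
$$
\end{coro}

For the last assertion, apply Theorem \ref{theofour} with $a=\lfloor(1-\eta)\log(\epsilon n)/\log r\rfloor$ and note that $C^a=r^{o(1)}$. It covers, for example, $r=\lceil\exp(\log^{2/3}n)\rceil$ and all $n^{-0.99}\le\epsilon\le r^{-1.01}$. We expect $4$ to be the right constant without the two additional assumptions, but we have not proved this.

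The case $a=1$ of Theorem \ref{theofour} has a further consequence. Applied to the complement of a given graph with $r=\lfloor1/(C\epsilon)\rfloor$, it shows that every $n$-vertex graph of large average degree $d$ has an induced subgraph on at least $(4-\eta)n/(d+1)$ vertices whose components have size $O_\eta(1)$. (If $r<2$ this is trivial.) Edwards and Farr, who introduced this fragmentability problem, obtained the constant $3$ \cite{EF,EF2} and later about $13/4$ \cite{EF3}. Haxell, Pikhurko and Thomason \cite{HPT} showed that it cannot exceed $4$.

\paragraph{Proof overview:}
We work in the complement, where the task is to find a large set inducing only small components. For Theorem \ref{theoall} we take a largest such set. An exchange argument in the style of Erd\H{o}s and Szemer\'edi \cite{ESz} shows that almost every vertex has many neighbors in it. This either gives the blow-up or forces the graph to be very close to a Tur\'an graph. In the latter case we add the parts one at a time, following Nikiforov \cite{N} and \cite{SY}. This is done in Section \ref{SecAll}.

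For Theorem \ref{theotwo}, proved in Section \ref{SecTwo}, each part under construction carries a weighting of its candidate vertices. We maximize a quadratic form of Motzkin--Straus type \cite{MS} plus an entropy-like term, and repeatedly select the heaviest vertex. Trading size against density one vertex at a time is also the idea behind the book algorithm \cite{CGMS} and the energy method of Fox, Wigderson and Zhou \cite{FWZ}. For Theorem \ref{theofour}, proved in Section \ref{SecFour}, we find many vertices whose neighborhoods share their $a$ densest pieces, so that these pieces are paid for only once. Section \ref{SecUpper} contains the construction.

\paragraph{Notation:}
Logarithms are natural, $k=r+1$ and $b_n=b_n(r,\delta)$. Given a graph $G$ on a set $V$ of $n$ vertices, let $H$ be its complement with a loop added at each vertex. \emph{Neighborhoods and degrees refer to $H$ unless $G$ is mentioned.} Thus $x\in N(x)$ and $d(x)=|N(x)|$. We put $N(X)=\bigcup_{x\in X}N(x)$, $e(X,Y)=\sum_{x\in X}|N(x)\cap Y|$ and $e(X)=e(X,X)$. Then $G$ has at least $(1-\epsilon)n^2/2$ edges exactly when $e(V)\le\epsilon n^2$.

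A set $S$ is \emph{$t$-fragmented} if every component of $H[S]$ has at most $t$ vertices. By Tur\'an's Theorem, every nonempty $X$ has a $1$-fragmented subset of size at least $|X|^2/e(X)$. Greedily merging components into groups of size between $b$ and $b+t$ shows, for real $b,t>0$, that
\begin{equation}\label{group}
\mbox{if $S$ is $t$-fragmented and $|S|\ge k(b+t)$, then $G$ contains $K_k(\lceil b\rceil)$.}
\end{equation}

\section{Proof of Theorem \ref{theoall}}\label{SecAll}

We start with the exchange argument.

\begin{lemma}\label{swap}
Let $2\le t\le n$ and $0\le j<t$ be integers, and let $S$ be a largest $t$-fragmented set. Then at most $t(6|S|/t)^j$ vertices $v$ satisfy $|N(v)\cap S|\le j$.
\end{lemma}

\paragraph{Proof:}
Let $m=|S|\ge t$, and let $T$ be a random $(t-1)$-subset of $S$. Fewer than $t$ vertices satisfy $N(v)\cap S\subseteq T$, since adding $t$ of them to $S\setminus T$ would give a larger $t$-fragmented set. On the other hand, $T$ contains any given subset of $S$ of size at most $j$ with probability at least $\binom{t-1}{j}/\binom mj\ge((t-1)/(\ee m))^j\ge(t/(6m))^j$. The lemma follows by taking expectations. $\qed$

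\bigskip

We use the K\H{o}v\'ari--S\'os--Tur\'an Theorem \cite{KST} in the following form: if $|X|,|Y|\ge s(2/p)^s$, then every subset of $X\times Y$ of density at least $p$ contains a product of two $s$-sets. Indeed, by convexity, an average $s$-subset of $Y$ is joined to at least $|X|\binom{p|Y|}{s}/\binom{|Y|}{s}\ge|X|(p/2)^s\ge s$ elements of $X$.

The next lemma is a minimum degree version of (\ref{CS}) that holds for all $n$.

\begin{lemma}\label{lemmaCS}
There is an absolute constant $C$ with the following property. Let $r\ge2$ and $b\ge1$ be integers, let $0<\delta<1/r$ and let $n\ge\delta^{-Cb}$. If $d(x)\le(1/r-\delta)n$ for all $x$, then $G$ contains $K_{r+1}(b)$.
\end{lemma}

\paragraph{Proof:}
Suppose not, and set $\gamma=1/1000$ and $t=1000b$. Since $2\le r<1/\delta$, quantities such as $2^t$, $r^t$ and $\delta^{-t}$ are $\delta^{-O(b)}$. We take $C$ so large that each of the finitely many such quantities below is at most $n^{1/4}$.

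\medskip
\noindent\emph{Step 1: an approximate partition.}
Let $S$ be a largest $t$-fragmented set. Declare each component of $H[S]$ of size at least $b$ to be a \emph{block}, and merge the other components into blocks of size between $b$ and $2b$, leaving fewer than $b$ vertices over. There are at most $r$ blocks, so $|S|\le(r+\gamma)t$.

Call $N(v)\cap S$ the \emph{trace} of $v$. By Lemma \ref{swap}, at most $t(12r)^t\le\gamma\delta n$ vertices have a trace of size less than $t$. Hence
\begin{equation}\label{traces}
(1-\gamma\delta)tn\le\sum_v|N(v)\cap S|\le(1/r-\delta)n|S|\le(1+\gamma/r)tn .
\end{equation}
This gives $|S|\ge rt$. So there are exactly $r$ blocks $B_1,\ldots,B_r$, each of size at least $t-b$. Call a vertex \emph{light} if its trace has size at most $1.1t$. The two ends of (\ref{traces}) differ by at most $2\gamma tn/r$, so all but at most $20\gamma n/r$ vertices are light. The light vertices have at most $(\ee|S|/(1.1t))^{1.1t}\le Q:=(3r)^{2t}$ different traces.

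Let $U_i$ be the set of light vertices $v$ with $|B_i\setminus N(v)|<b$. The trace of such a vertex has more than $t-2b$ elements in $B_i$, and so at most $0.1t+2b$ elsewhere. In particular, the sets $U_i$ are disjoint. If $b$ light vertices outside $\bigcup_iU_i$ had the same trace $T$, then they and the sets $B_i\setminus T$ would give a $K_{r+1}(b)$. Therefore $|V\setminus\bigcup_iU_i|\le20\gamma n/r+bQ\le21\gamma n/r$.

\medskip
\noindent\emph{Step 2: the classes are almost independent in $G$.}
Let $p=\gamma^2/(2r^4)$, and suppose that at least $2pn^2$ ordered pairs in $U_i$ are adjacent in $G$. Partition $U_i$ according to traces. The cells of size less than $\sqrt n$ meet at most $2Qn^{3/2}\le pn^2$ of these pairs. So some two cells of size at least $\sqrt n$, possibly equal, have $G$-density at least $p$ between them, and $G$ has a $K_{b,b}$ with one side in each. Every $B_j$ with $j\ne i$ has at least $t-b-2(0.1t+2b)\ge b$ vertices outside the two corresponding traces. This gives a $K_{r+1}(b)$, a contradiction.

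Let $V_i$ consist of the vertices of $U_i$ with at most $\gamma n/r^2$ $G$-neighbors in $U_i$. By the last paragraph, $|U_i\setminus V_i|\le\gamma n/r^2$. Every $v\in V_i$ satisfies
$$
|N(v)\setminus V_i|\le\sigma_i:=n/r-|V_i|+\gamma n/r^2 .
$$
Thus $\sigma_i\ge0$, which is also clear if $V_i$ is empty. Moreover $\sum_i\sigma_i\le23\gamma n/r$, so $|V_i|\ge0.977n/r$ for each $i$. Put $g_j(x)=|N(x)\cap V_j|/|V_j|$ and $\lambda_i=1.03r\sigma_i/n$. Then
\begin{equation}\label{loads}
\sum_jg_j(x)\le1.03\ \ (x\in V),\qquad\sum_{j\ne i}g_j(v)\le\lambda_i\ \ (v\in V_i),\qquad\sum_i\lambda_i\le0.03 .
\end{equation}

\medskip
\noindent\emph{Step 3: the first two parts.}
We may assume that the set $W$ of vertices $x$ with $g_1(x)=\max_jg_j(x)$ has size at least $n/r$. Call an ordered pair $(x,y)$ \emph{good} if $xy\in E(G)$ and $g_j(x)+g_j(y)\le0.7$ for every $j\ge2$. We claim that there are at least $\delta^2n^2/8$ good pairs. Let $W'=\{x\in W:g_1(x)\le0.7\}$.

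Each $x\in W'$ has $g_j(x)\le0.515$ for $j\ge2$. By (\ref{loads}) it forms a good pair with each of its $G$-neighbors in $V_1$, and there are at least $0.3|V_1|\ge\delta n/4$ of these. This proves the claim if $|W'|\ge\delta n/2$. Otherwise $|W\setminus W'|\ge(1/r-\delta/2)n\ge\delta n/2$, and every vertex has at least $\delta n/2$ $G$-neighbors in $W\setminus W'$. Since $g_j\le0.33$ on $W\setminus W'$ for $j\ge2$, all $G$-adjacent pairs in this set are good, and the claim follows again.

Consequently, there are distinct vertices $x_1,\ldots,x_t,y_1,\ldots,y_t$ such that all the pairs $(x_i,y_{i'})$ are good.

\medskip
\noindent\emph{Step 4: the remaining parts.}
Start with the $t$ \emph{rows} $\{x_i,y_i\}$. At stage $j=2,\ldots,r$ we discard some rows and add one vertex of $V_j$ to each surviving row. The new vertices will be distinct, and adjacent in $G$ to all earlier vertices of all surviving rows. If $b$ rows survive to the end, they form a $K_{r+1}(b)$.

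For a row $R$, write $g_l(R)=\sum_{x\in R}g_l(x)$ and $\omega_j(R)=\prod_{l=j}^r(1-g_l(R))$. Before stage $j$ we have $g_l(R)\le0.73$ for all $l\ge j$, by (\ref{loads}). Let $\Omega_j$ be the sum of $\omega_j(R)$ over the rows present before stage $j$, so that $\Omega_{r+1}$ is the final number of rows. Since $1-z\ge\ee^{-2z}$ on $[0,0.7]$, we have $\Omega_2\ge\ee^{-4.12}t\ge t/62$.

At stage $j$, let ${\cal F}(v)$ be the family of rows disjoint from $N(v)$. For a random $v\in V_j$, the expectation of $\sum_{R\in{\cal F}(v)}\omega_{j+1}(R)$ is at least $\Omega_j$. The families that arise from fewer than $t$ vertices contribute at most $t^22^t/|V_j|\le1/r$ to it. So some family of $\omega_{j+1}$-weight at least $\Omega_j-1/r$ arises from at least $t$ vertices of $V_j$. Keep this family, and add a different one of these vertices to each of its rows. Adding $v$ to $R$ multiplies $\omega_{j+1}(R)$ by at least $\prod_{l>j}(1-4g_l(v))\ge1-4\lambda_j$. Hence $\Omega_{j+1}\ge(1-4\lambda_j)\Omega_j-1/r$, and
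$$
\Omega_{r+1}\ge0.88\,t/62-1\ge b .
$$
This contradiction completes the proof. $\qed$

\paragraph{Proof of Theorem \ref{theoall}, lower bound:}
Let $t=b_n+1$, and let $G$ be a graph with $e(V)\le\epsilon n^2$ and no $K_k(t)$. By Tur\'an's Theorem, $G$ has a clique of size at least $1/\epsilon>r$. Hence $b_n\ge1$, so $b_n\ge t/2$, and also $y:=\epsilon kt>1$.

Suppose first that $\epsilon k<1/16$. Let $H'$ be the subgraph of $H$ induced by the vertices of degree at most $2\epsilon n$, of which there are at least $n/2$. Let $S$ be a largest $t$-fragmented set in $H'$. By (\ref{group}) we have $|S|<2kt$, so $e(V,S)\le4yn$. Thus at least $n/4$ vertices of $H'$ have at most $16y<t$ neighbors in $S$. Lemma \ref{swap}, applied to $H'$, gives
$$
n/4\le t(12k)^{16y}.
$$
(This is trivial if $H'$ has fewer than $t$ vertices.) Multiplying by $\epsilon k$ and taking logarithms, we get $\log(\epsilon n)=O(y\log r)$. Since $y>1$ and $r<1/\delta$, this is the required bound.

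Suppose now that $\epsilon k\ge1/16$. Then $\epsilon r\ge1/24$, so it suffices to show that $n<\delta^{-4Ct}$, where $C\ge1$ is the constant of Lemma \ref{lemmaCS}. Assume otherwise, and choose $X\subseteq V$ maximizing $(\epsilon+\delta/2)|X|^2-e(X)$. The maximum is at least $\delta n^2/2$, so $|X|\ge\delta n\ge\delta^{-3Ct}\ge(\delta/4)^{-Ct}$. Deleting a vertex does not increase the expression, so all degrees in $H[X]$ are at most $(\epsilon+\delta/2)|X|+1/2\le(1/r-\delta/4)|X|$. Lemma \ref{lemmaCS} now gives a $K_k(t)$, a contradiction. $\qed$

\paragraph{Proof of Theorem \ref{theoall}, upper bound:}
If $\epsilon n\le2$, then $b_n\le n/k\le2/(\epsilon r)$. Otherwise, Proposition \ref{propupper} with $\ell=\lceil2\Lambda\rceil$ gives $b_n=O(\Lambda/(\epsilon r))$. This suffices if $\delta\ge r^{-10}$ or $n\le r^{10}$.

So assume that $\rho:=\max\{\delta,1/n\}<r^{-10}$. Here we use the construction of \cite{BE}. The $r$-partite Tur\'an graph has at least $(1-1/r)n^2/2-r/8$ edges, so adding $\lceil\rho n^2\rceil$ edges brings it to the required density. Choose them uniformly at random inside a largest class. Their density there is at most $8r^2\rho\le\sqrt\rho$. The expected number of copies of $K_{b,b}$ in this class is therefore at most $n^{2b}\rho^{b^2/2}$, which is less than $1$ for $b>4\log n/\log(1/\rho)$. Each of the other $r-1$ classes meets at most one part of a $K_{r+1}(b)$, so every $K_{r+1}(b)$ yields such a $K_{b,b}$. Thus
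$$
b_n\le\frac{4\log n}{\log(1/\rho)}\le4+\frac{4\log n}{\log(1/\delta)}\;.
$$
Since $\epsilon r<1$ and $\epsilon n\ge n/(2r)\ge\sqrt n$, the theorem follows. $\qed$

\section{Proof of Theorem \ref{theotwo}}\label{SecTwo}

In this section and the next, $\eta$ is small and the constants in $O(\eta)$ are absolute. It is enough to prove the theorems with $O(\eta)$ in place of $\eta$. Assume that $e(V)\le\epsilon n^2$, and set
$$
L=(1-\eta)\log(\epsilon n),\qquad K=\lceil k/\eta^2\rceil,\qquad Z=K/\eta,\qquad u_0=\ee^L/n=\epsilon(\epsilon n)^{-\eta}.
$$
If $C$ is large enough, the assumptions of Theorem \ref{theotwo} give
\begin{equation}\label{params}
2\ee^{-L}<\eta,\qquad2\epsilon K\le\eta,\qquad4+\log Z\le(1+\eta)\log r\le\eta^3L,\qquad2u_0\le\eta\epsilon/L .
\end{equation}
For $0<u\le u_0$ define
$$
h(u)=\frac{\log(u_0/u)}{L},\qquad F(u)=\int_0^u\left(\sqrt{h(s)}-\eta\right)ds,
$$
and let $F(0)=0$. Then $h(1/n)=1$ and $F''(u)=-1/(2Lu\sqrt{h(u)})$. So $F$ is concave, and it is increasing on $[0,1/n]$. The function $h$ is decreasing and its average over $(0,u]$ is $h(u)+1/L$, whence
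\begin{equation}\label{Fbounds}
u\left(\sqrt{h(u)}-\eta\right)\le F(u)\le u\sqrt{h(u)+1/L}\;.
\end{equation}

Given sets $X_1,\ldots,X_K\subseteq V$, a \emph{weighting} $w$ consists of functions $w_i:V\to[0,u_0]$ such that $w_i$ vanishes outside $X_i$ and has total weight at most $1$. Its \emph{value} is
$$
\sum_{i=1}^K\sum_{x\in V}F(w_i(x))-\frac1{\epsilon K}\sum_{i<i'}\ \sum_{x\in V}\sum_{y\in N(x)}w_i(x)w_{i'}(y).
$$
Let $\Phi=\Phi(X_1,\ldots,X_K)$ be the maximum value of a weighting. The following lemma finds a vertex that can be selected at a small cost in $\Phi$. The idea is that if removing its neighborhood from the other sets were expensive, then concentrating one of the weightings on this neighborhood, and removing it from the rest, would beat the maximum.

\begin{lemma}\label{step}
If $\Phi\ge\eta K$, then there are an index $j$ and a vertex $v\in X_j$ such that deleting $v$ from $X_j$, and $N(v)$ from every $X_i$ with $i\ne j$, decreases $\Phi$ by at most $(1+O(\eta))\epsilon K\log r/(4L)$.
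\end{lemma}

\paragraph{Proof:}
Let $w$ be an optimal weighting. Choose $j$ and $v$ maximizing $w_j(v)$, and put $h_0=h(w_j(v))$. We have $h_0\le2$, since otherwise $\Phi\le KnF(\ee^{-L}/n)\le2K\ee^{-L}<\eta K$. From now on $i$ and $i'$ range over the indices other than $j$. Let $p_i=\sum_{x\in N(v)}w_i(x)$ and $P=\sum_ip_i$. Decreasing $w_j(v)$ does not increase the value, so $\sqrt{h_0}-\eta-P/(\epsilon K)\ge0$. Hence
\begin{equation}\label{heavy}
h_0\ge\eta^2\qquad\mbox{and}\qquad P\le\epsilon K\sqrt{h_0}\le\eta .
\end{equation}

Put $y_i=1/(p_i+\eta/K)$, so that $1<y_i\le Z$ and $\sum_i1/y_i\le2\eta$. For $0\le z\le y_i$, obtain $w_i^z$ from $w_i$ by multiplying it by $z$ on $N(v)$ and by $(1-zp_i)/(1-p_i)$ elsewhere. This function is nonnegative and has total weight at most $1$. Its values are at most $Zw_j(v)$. By (\ref{params}) and (\ref{heavy}) we have $\log Z\le\eta h_0L$, so $Zw_j(v)<u_0$ and $h(Zw_j(v))\ge(1-\eta)h_0$. Thus $w_i^z$ is allowed in a weighting, and for $0<u\le Zw_j(v)$ we have
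\begin{equation}\label{curv}
0\le-F''(u)\le\frac{\sigma}{u},\qquad\mbox{where }\ \sigma=\frac1{2L\sqrt{(1-\eta)h_0}}\;.
\end{equation}

For ${\bf z}\in\prod_i[0,y_i]$, let $\Psi({\bf z})$ be the loss in value when every $w_i$ is replaced by $w_i^{z_i}$. By optimality, $\Psi\ge0$. Also, $\Psi$ vanishes at the interior point $(1,\ldots,1)$, so its gradient vanishes there too. Since $w_i^z$ is an affine function of $z$, expanding around this point gives the exact identity
$$
\Psi({\bf z})=\sum_iR_i(z_i)+\sum_{i<i'}(1-z_i)(1-z_{i'})D_{ii'}.
$$
Here $D_{ii'}=D_{i'i}$ are real numbers independent of ${\bf z}$, and
$$
R_i(z)=\sum_{x:\,w_i(x)>0}\Big(F(w_i(x))+F'(w_i(x))\big(w_i^z(x)-w_i(x)\big)-F(w_i^z(x))\Big)\ge0 .
$$
Let $\psi(z)=z\log z-z+1\ge0$. Integrating (\ref{curv}) twice shows that the term of $x$ in this sum is at most $\sigma w_i(x)\psi(w_i^z(x)/w_i(x))$. Therefore
$$
\frac{R_i(z)}{\sigma}\le p_i\psi(z)+(1-p_i)\psi\left(\frac{1-zp_i}{1-p_i}\right)=zp_i\log z+(1-zp_i)\log\frac{1-zp_i}{1-p_i}\;.
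$$
In particular, $R_i(0)\le2\sigma p_i$ and $R_i(y_i)\le\sigma y_ip_i\log Z$.

Let $c=\Psi(0,\ldots,0)\ge0$ and $D_i=\sum_{i'\ne i}D_{ii'}$. Evaluating $\Psi$ at the point with $z_i=y_i$ and all other coordinates zero, we get
$$
0\le c-R_i(0)+R_i(y_i)-y_iD_i .
$$
Thus $D_i\le c/y_i+\sigma p_i\log Z$. Summing over $i$ gives
$$
2c=2\sum_iR_i(0)+\sum_iD_i\le2\eta c+\sigma P(4+\log Z).
$$
By (\ref{heavy}) we have $\sigma P\le\epsilon K/(2L\sqrt{1-\eta})$, so (\ref{params}) yields $c\le(1+O(\eta))\epsilon K\log r/(4L)$. The functions $w_i^0$ vanish on $N(v)$. It remains to set $w_j(v)$ to zero, which costs at most $F(w_j(v))\le2u_0\le\eta\epsilon/L$. $\qed$

\paragraph{Proof of Theorem \ref{theotwo}:}
Let $m=2L/(\epsilon\log r)$ and $t=\lceil\eta m/k\rceil\le2\eta m/k$. Start with $X_i=V$ and $B_i=\emptyset$ for $1\le i\le K$. By (\ref{Fbounds}), the weighting $w_i\equiv1/n$ shows that initially $\Phi\ge(1-\eta)K-K/2=(1/2-\eta)K$.

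As long as $\Phi\ge\eta K$ and fewer than $\lfloor m\rfloor$ vertices have been selected, perform the deletions of Lemma \ref{step} and add $v$ to $B_j$. If now $|B_j|=t$, also replace $X_j$ by the empty set. The selected vertices are distinct, and $H$ has no edge between different sets $B_i$. So $S=\bigcup_iB_i$ is $t$-fragmented.

Emptying $X_j$ decreases $\Phi$ by at most $2$, since by concavity every weighting has $\sum_xF(w_j(x))\le nF(1/n)\le2$. This happens at most $m/t\le\eta K$ times. Each application of the lemma decreases $\Phi$ by at most $(1+O(\eta))K/(2m)$. When the process stops, we therefore have either $|S|=\lfloor m\rfloor$ or
$$
|S|\cdot(1+O(\eta))\frac K{2m}\ge(1/2-4\eta)K .
$$
In both cases $|S|\ge(1-O(\eta))m$. By (\ref{group}),
$$
b_n\ge(1-O(\eta))\frac mk\ge(2-O(\eta))\frac{\log(\epsilon n)}{\epsilon r\log r}\;,
$$
as required. $\qed$

\section{Proof of Theorem \ref{theofour}}\label{SecFour}

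Suppose that all degrees in $H$ are at most a real number $d$. Define the \emph{cost} of a set $Y$ by
$$
c(Y)=e(Y)+2\sum_{x\in Y}(d-d(x)).
$$
Adding a vertex to $Y$ increases its cost by an amount between $0$ and $2d$. In a $d$-regular graph, the neighborhood of a single vertex may cost as much as $d^2$. The next lemma finds a small set whose neighborhood costs only about $d^2/(4a)$ per vertex.

\begin{lemma}\label{cluster}
For every $0<\eta<1$ there is $C_0\ge1$ such that the following holds for all positive integers $a$ and $u$. Suppose that $H$ has $n$ vertices, maximum degree at most $d$ and average degree at least $(1-\eta/a)d$. If $ud\le n$ and $d(ud/n)^{a-1}\ge C_0^{a^2}$, then there is a set $B$ with $1\le|B|\le C_0^au$ and
$$
c(N(B))\le(1+76\eta)\frac{d^2}{4a}|B| .
$$
\end{lemma}

\paragraph{Proof:}
Put $\zeta=\eta/a$. Let each of $T_1,\ldots,T_a$ be formed by $u$ uniformly random vertices, with all choices independent. Let $T=\bigcup_iT_i$ and $R_v=N(v)\setminus N(T)$. We first show that $R_v$ is cheap for many vertices $v$.

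Since $\sum_v\sum_{x\in N(v)}(d-d(x))\le d\sum_x(d-d(x))\le\zeta d^2n$, at least $n/2$ vertices $v$ satisfy $\sum_{x\in N(v)}(d-d(x))\le2\zeta d^2$. Fix such a vertex. Let $Y_0=N(v)$ and $Y_i=Y_{i-1}\setminus N(T_i)$, so that $Y_a=R_v$. Let $M_i$ consist of the $\lceil\zeta d\rceil$ vertices with the most neighbors in $Y_{i-1}$, with ties broken by a fixed order. Given $T_1,\ldots,T_{i-1}$, the set $T_i$ meets $M_i$ with probability at least $1-\ee^{-\zeta ud/n}\ge\zeta ud/(2n)$.

Suppose that $T_i$ meets $M_i$ for every $i$, and let $y$ be the minimum of $|N(x)\cap Y_{i-1}|$ over all $i$ and all $x\in M_i$. Each of the $a$ steps removes at least $y$ vertices, so $|R_v|\le d-ay$. Considering an index $i$ at which the minimum is attained, we see that fewer than $\zeta d$ vertices have more than $y$ neighbors in $R_v\subseteq Y_{i-1}$. Hence $e(R_v)\le y(d-ay)+\zeta d^2\le d^2/(4a)+\zeta d^2$, and so
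\begin{equation}\label{cheap}
c(R_v)\le\frac{d^2}{4a}+5\zeta d^2 .
\end{equation}
We can therefore fix $T$ so that the set $A$ of vertices satisfying (\ref{cheap}) has size
$$
|A|\ge\frac n2\left(\frac{\zeta ud}{2n}\right)^a\ge\frac12\left(\frac\zeta2\right)^aC_0^{a^2}u .
$$

We will take $B$ to be a random subset of $A$, whose size is chosen so that there are few edges between different sets $R_v$. Let $J=\lceil1/\zeta\rceil$ and $s_0=\lceil a/\zeta\rceil u$. If $C_0$ is large in terms of $\eta$, then $2^Js_0\le\min\{|A|,C_0^au\}$. Let $g(x)$ be the fraction of $v\in A$ with $x\in R_v$, so that $\sum_xg(x)\le d$. For every $z>0$ we have $\sum_{j\ge1}\min\{2^jz,1/(2^jz)\}\le4$. Summing over $s\in\{2s_0,4s_0,\ldots,2^Js_0\}$, we obtain
$$
\sum_s\frac1s\sum_x\min\{sg(x),1\}^2=\sum_{x:\,g(x)>0}g(x)\sum_s\min\left\{sg(x),\frac1{sg(x)}\right\}\le4d .
$$
So one of these values of $s$ satisfies $\sum_x\min\{sg(x),1\}^2\le4\zeta ds$. With $W=\{x:g(x)>1/s\}$, this gives
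$$
|W|\le4\zeta ds\qquad\mbox{and}\qquad\sum_{x\notin W}(sg(x))^2\le4\zeta ds .
$$
Put $R'_v=R_v\setminus W$, and let $B$ be a random $s$-subset of $A$. The expected sum of $e(R'_v,R'_{v'})$ over ordered pairs of distinct $v,v'\in B$ is at most
$$
s^2\sum_{x\notin W}\ \sum_{x'\in N(x)\setminus W}g(x)g(x')\le d\sum_{x\notin W}(sg(x))^2\le4\zeta d^2s,
$$
where we used $2g(x)g(x')\le g(x)^2+g(x')^2$. Fix $B$ for which the sum is at most $4\zeta d^2s$. We have $N(B)\subseteq N(T)\cup W\cup\bigcup_{v\in B}R'_v$ and $|N(T)|\le aud\le\zeta ds$. Therefore
$$
c(N(B))\le\sum_{v\in B}c(R_v)+4\zeta d^2s+2d\big(|N(T)|+|W|\big)\le\left(\frac1{4a}+19\zeta\right)d^2s,
$$
which is the claimed bound. $\qed$

\bigskip

To apply the lemma repeatedly, we use a potential whose maximizers are nearly regular.

\paragraph{Proof of Theorem \ref{theofour}:}
Assume that $e(V)\le\epsilon n^2$. Let $C_0$ be given by Lemma \ref{cluster}, and let $C$ be large in terms of $\eta$ and $C_0$. Put $t=\eta/(\epsilon k)$ and $u=\lfloor t/C_0^a\rfloor$. Since $\epsilon r\le C^{-a}$, we have $u\ge t/(2C_0^a)\ge1$. By (\ref{group}), it suffices to find a $t$-fragmented set of size at least $(4-O(\eta))a/\epsilon$. By Tur\'an's Theorem we may therefore assume that
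\begin{equation}\label{alpha}
|X|^2/e(X)\le4a/\epsilon\qquad\mbox{for every nonempty }X\subseteq V .
\end{equation}
For $X\subseteq V$ and $0<d\le\epsilon n$ define
$$
\Phi(X,d)=\frac{2|X|}d-\frac{e(X)+|X|}{d^2}-\beta\log\frac{\epsilon n}d,\qquad\mbox{where }\ \beta=\frac{\eta^2}{2a\epsilon}\;.
$$
Let $\Phi^*(U)$ be the maximum of $\Phi(X,d)$ over all $X\subseteq U$ and all such $d$. It is attained, since $\Phi(X,d)\to-\infty$ as $d\to0$. Note that $\Phi^*(V)\ge\Phi(V,\epsilon n)\ge(1-\eta)/\epsilon$ and $\Phi^*(\emptyset)=0$.

We claim that whenever $\Phi^*(U)\ge\eta/\epsilon$, there is $B\subseteq U$ with $1\le|B|\le t$ and
\begin{equation}\label{drop}
\Phi^*(U\setminus N(B))\ge\Phi^*(U)-(1+76\eta)\frac{|B|}{4a}\;.
\end{equation}
Let $(X,d)$ attain $\Phi^*(U)$. We check that $H[X]$ satisfies the assumptions of Lemma \ref{cluster}. Deleting $x$ from $X$ changes $\Phi$ by $2(|N(x)\cap X|-d)/d^2$, so all degrees in $H[X]$ are at most $d$. Together with (\ref{alpha}) and $\Phi(X,d)\ge\eta/\epsilon$, this gives
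\begin{equation}\label{ratio}
\frac\eta{2\epsilon}\le\frac{|X|}d\le\frac{4a}\epsilon\;.
\end{equation}
Next, $2|X|/d-e(X)/d^2\le|X|^2/e(X)\le4a/\epsilon$. As $\Phi(X,d)\ge0$, we get $\beta\log(\epsilon n/d)\le4a/\epsilon$, that is,
\begin{equation}\label{dlarge}
d\ge\ee^{-8a^2/\eta^2}\epsilon n\ge\left(C\ee^{-8/\eta^2}\right)^{a^2}r^{a-1}.
\end{equation}
Decreasing $d$ does not increase $\Phi$, so $\partial\Phi/\partial d\ge0$. By (\ref{ratio}) and (\ref{dlarge}), this yields
$$
\frac{e(X)}{|X|}\ge d-1-\frac{\beta d^2}{2|X|}\ge d-1-\frac{\eta d}{2a}\ge\left(1-\frac\eta a\right)d .
$$
Finally, (\ref{ratio}) gives $\eta/(8aC_0^ak)\le ud/|X|\le1$. Since $k\le2r$ and $C$ is large, (\ref{dlarge}) then implies that $d(ud/|X|)^{a-1}\ge C_0^{a^2}$.

Let $B\subseteq X$ be the set given by the lemma, so that $|B|\le C_0^au\le t$, and put $Y=N(B)\cap X$. Since $e(X)-e(X\setminus Y)=2e(Y,X)-e(Y)$, we have
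$$
\Phi(X,d)-\Phi(X\setminus Y,d)=\frac{c(Y)-|Y|}{d^2}\le(1+76\eta)\frac{|B|}{4a}\;,
$$
where the cost is computed in $H[X]$. This proves (\ref{drop}).

Now start with $U=V$, and keep replacing $U$ by $U\setminus N(B)$ until $\Phi^*(U)<\eta/\epsilon$. The sets $B$ found along the way are disjoint and have no edges between them, so their union is $t$-fragmented. By (\ref{drop}), its size is at least $\frac{1-2\eta}{1+76\eta}\cdot\frac{4a}\epsilon$. $\qed$

\section{Proof of Proposition \ref{propupper}}\label{SecUpper}

The random graph below, and the estimate for a single coordinate, are taken from \cite[Section 3]{SY}. Only the parameters and the union bound differ. Set
$$
q=\left\lceil\frac{\ell}{(1-\epsilon)(\epsilon-1/n)}\right\rceil,\qquad b=\left\lceil\frac{q\ell}{(\ell-\Lambda)k}\right\rceil,\qquad m=kb .
$$
Then $\ell(m-q)\ge\Lambda m$ and $\epsilon m\ge\ell^2/(\ell-\Lambda)\ge4\Lambda\ge4$. Give each of the $n$ vertices an independent uniformly random word in $[q]^\ell$, and join two vertices in $G$ if their words differ in every coordinate.

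Fix disjoint $b$-sets $B_1,\ldots,B_k$. If they are the parts of a $K_k(b)$, then for each coordinate there is a partition $[q]=Q_1\cup\cdots\cup Q_k$ such that the vertices of $B_i$ use only letters of $Q_i$ in that coordinate. There are $k^q$ partitions. By the AM--GM inequality, each of them has this property with probability $\prod_i(|Q_i|/q)^b\le k^{-m}$. The coordinates are independent and $k^\Lambda=\epsilon nk$, so $G$ contains a $K_k(b)$ with probability at most
$$
\binom nb^kk^{-\ell(m-q)}\le\left(\frac{\ee n}{bk^\Lambda}\right)^m=\left(\frac{\ee}{\epsilon m}\right)^m\le\left(\frac\ee4\right)^{4/\epsilon}\le\epsilon .
$$
Two distinct vertices are nonadjacent in $G$ with probability at most $\ell/q$. Conditioned on $G$ having no $K_k(b)$, the expectation of $e(V)$ is therefore at most
$$
n+\frac{\ell n^2}{(1-\epsilon)q}\le\epsilon n^2 .
$$
So some graph with at least $(1-\epsilon)n^2/2$ edges has no $K_k(b)$, and $b_n\le b-1<q\ell/((\ell-\Lambda)k)$. The proposition follows, since $q\le(1+\epsilon)\ell/((1-\epsilon)(\epsilon-1/n))$. $\qed$

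\end{document}
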